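# Anisotropic Chiral Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elastic energy of a bilayer of tilted chiral molecules contains seven marginal moduli and one relevant chiral coupling. The thermal renormalization of the chiral coupling has been known when five of the moduli vanish. We obtain the one-loop flow of all eight couplings in closed form, with no expansion in the anisotropy. Fluctuations can then enhance chirality as well as reduce it. The hexatic fixed line is stable against every tilt coupling, including those that mix curvature with splay. Its least irrelevant exponents form a complex pair, which corrects the published values. Near this line the known scaling law for the tubule radius holds at long scales, with a shifted stiffness.

---

A fluid membrane has no preferred coordinates, so symmetry fixes its long-wavelength energy up to a few constants. Molecular tilt adds a direction in the surface. The cost of bending then depends on the axis of the bend, curvature couples to splay, and chiral molecules can wind the sheet into a tubule [1]. All of these constants change with scale when the membrane fluctuates.

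Nelson and Powers [2,3] found how the chiral coupling $c^*$ runs. Keeping only an isotropic bending stiffness $\kappa$ and a single Frank constant $J$, they obtained
$$\frac{d\ln c^*}{d\ell}=-\frac{T}{\pi J},\tag{1}$$
where $e^\ell$ is the length rescaling factor. The moduli of that model flow to the hexatic fixed line $J=4\kappa$ [4,5]. Peliti and Prost argued that anisotropic membranes share this fate [6]. Powers and Nelson [7] tested the idea to first order in the anisotropy, omitting the couplings of curvature to tilt gradients. They also pointed out that anisotropy decays only over lengths exponential in $\kappa/T$, so it is present at all practical scales. To our knowledge neither restriction has since been removed.

This letter removes both. We work at one loop and zero tension, without defects, boundaries or self-avoidance, as in [2]. The moduli are arbitrary, subject only to stability of the flat state.

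The calculation rests on one observation. Up to total derivatives, the energy is determined by its values on cylinders of arbitrary cross-section. These surfaces are intrinsically flat, so their fluctuation determinant can be expanded in plane waves. The results are the flow equations (14) and the chiral rate (15). From them we obtain the stability spectrum (18) and several statements at finite anisotropy.

Let $\hat n$ be the normal and $\vec m$ the unit tilt vector. Use the frame $\vec e_1=\vec m\times\hat n$, $\vec e_2=\vec m$, with curvature $K_{ab}$ and connection $\omega_a=\vec e_2\cdot\partial_a\vec e_1$. After integration by parts, every marginal term is quadratic in $K$ and $\omega$. The three combinations $\det K$ and $\epsilon^{bc}K_{ab}\omega_c$ are, up to sign, the exterior derivatives of $\omega$ and $\hat n\cdot d\vec e_a$. Subtracting them, we may write the energy density as
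$$W=\tfrac12A^{abcd}K_{ab}K_{cd}+B^{abc}K_{ab}\omega_c+\tfrac12J^{ab}\omega_a\omega_b+L^{ab}K_{ab},\tag{2}$$
with *totally symmetric* tensors $A,B,J,L$.

Such a tensor is fixed by its contraction with a repeated unit vector, at angle $\varphi$ from $\vec e_1$. The bilayer symmetry $(\vec m,\hat n)\mapsto(-\vec m,-\hat n)$ leaves
$$\begin{aligned}A&=a_0+a_2\cos2\varphi+a_4\cos4\varphi,&B&=b_1\cos\varphi+b_3\cos3\varphi,\\ J&=j_0+j_2\cos2\varphi,&L&=-\tfrac14c^*\sin2\varphi.\end{aligned}\tag{3}$$
In terms of the ten constants of [2],
$$\begin{aligned}A&=\kappa_0[1+(\alpha_1+\alpha_2)\sin^2\varphi+\alpha_3\sin^4\varphi],\qquad J=\kappa_0(\gamma_1+\gamma_2\sin^2\varphi),\\ B&=-\tfrac12\kappa_0\cos\varphi\,[\beta_2+\beta_3+(\beta_1+\beta_4)\sin^2\varphi].\end{aligned}$$
The flat state is stable when
$$G(\varphi)=\begin{pmatrix}A&B\\B&J\end{pmatrix}$$
is positive definite for every $\varphi$. We write $\Delta=\det G$, denote the average over $\varphi$ by $\langle f\rangle$, and set $\langle\!\langle f\rangle\!\rangle=\langle f/\Delta\rangle$.

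Now take a cylinder with arc-length coordinates $x_1,x_2$, tangents $t=t_1$ and $t_2$, and curvature $K_{11}=u(x_1)$. Let $\vec e_1$ make an angle $\theta(x_1)$ with $t$, and put $w=\partial_1\theta$ and $\tau=-\theta$. Indices will refer to $t_1,t_2$. The marginal energy is
$$W_0=\tfrac12A(\tau)u^2+B(\tau)uw+\tfrac12J(\tau)w^2 .$$
Since $u$ and $\theta$ are arbitrary, the effective energy of these backgrounds determines all the renormalized moduli.

Displace the surface by $\psi\hat n$ and change $\theta$ by $\zeta$.¹ Subscripts on $\psi$ and $\zeta$ denote derivatives. With $p_a=\psi_a+\psi K_{ab}\psi_b$, a frame for the new surface $\tilde x$ is
$$f_a=t_a+p_a\hat n-\tfrac12p_ap_bt_b,\qquad \tilde n=\hat n-p_at_a-\tfrac12p^2\hat n.$$
To second order,
$$\begin{aligned}\partial_a\tilde x\cdot f_b&=\delta_{ab}-\psi K_{ab}+\tfrac12\psi_a\psi_b,\\ \tilde n\cdot\partial_af_b&=(1-\tfrac12p^2)K_{ab}+\partial_ap_b+\tfrac12K_{ac}p_cp_b,\\ f_2\cdot\partial_af_1&=u\delta_{a1}p_2+\tfrac12(p_2\partial_ap_1-p_1\partial_ap_2).\end{aligned}\tag{4}$$
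The first line gives the area factor $1-u\psi+\frac12|\nabla\psi|^2$, and its inverse converts the other two lines to orthonormal components.

We count $u$, $w$ and each derivative of the background as one order. Terms of third order in the energy are ultraviolet convergent. Dropping them, and integrating by parts in the terms quadratic in the fluctuations, we get
$$\begin{aligned}\tilde K_{ab}&\simeq(1+u\psi-\tfrac12|\nabla\psi|^2)K_{ab}+\psi_{ab}-\tfrac12u\psi_1(\delta_{a1}\psi_b+\delta_{b1}\psi_a),\\ \tilde\omega_a&\simeq(1+u\psi)\omega_a+\zeta_a+u\delta_{a1}(\psi_2-\zeta\psi_1)+\tfrac12(\psi_2\psi_{1a}-\psi_1\psi_{2a})-\tfrac12w\psi_a\psi_1 .\end{aligned}\tag{5}$$

Insert (5) into (2), with the tensors rotated to the angle $\theta+\zeta$. The terms containing $u\psi$ cancel against the area factor. Define $\Pi^{ab}=uA^{11ab}+wB^{1ab}$ and $\Sigma^a=uB^{11a}+wJ^{1a}$. For $L=0$ the quadratic energy density is $h_0+h_1+h_2$, where
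$$\begin{aligned}h_0={}&\tfrac12A^{abcd}\psi_{ab}\psi_{cd}+B^{abc}\psi_{ab}\zeta_c+\tfrac12J^{ab}\zeta_a\zeta_b,\\ h_1={}&uJ^{1a}\psi_2\zeta_a+\zeta\,\partial_\theta\Pi^{ab}\psi_{ab},\\ h_2={}&\tfrac12u^2J^{11}\psi_2^2+u\zeta(\psi_2\partial_\theta\Sigma^1-\psi_1\Sigma^1)+\tfrac12\zeta^2\partial_\theta^2W_0+\tfrac14|\nabla\psi|^2(w\Sigma^1-u\Pi^{11})\\&-\psi_1\psi_a(u\Pi^{1a}+\tfrac12w\Sigma^a)-\psi_2\psi_a\,\partial_1(uB^{11a}+\tfrac12\Sigma^a)-\tfrac12\zeta^2\partial_1\partial_\theta\Sigma^1 .\end{aligned}\tag{6}$$
The terms with $\partial_1$ come from integrating $uB^{1ab}\psi_2\psi_{ab}$, $\frac12\Sigma^a(\psi_2\psi_{1a}-\psi_1\psi_{2a})$ and $\zeta\zeta_a\partial_\theta\Sigma^a$ by parts.

In the variables $\Phi=(ik^2\psi_k,\,|k|\zeta_k)$ this energy is $\frac12\Phi^\dagger\sigma\Phi$, and the one-loop correction is $\frac T2\mathrm{Tr}\ln\sigma$. A Fourier component $l$ of the background connects the momenta $k_\pm=k\pm\frac12lt$. Expanding in $l$ and replacing $l$ by $-i\partial_1$ gives the Weyl symbol $\sigma=G+\sigma_1+\sigma_2$, with $\sigma_n\propto|k|^{-n}$.

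Let $\varphi$ be the angle of $\hat k$ from $\vec e_1$, and put $\eta=\varphi-\tau$, $c=\cos\eta$, $s=\sin\eta$. A prime denotes the angular derivative, so $\partial_\theta A=-A'$ and $\partial_1A=-wA'$. The functions $A,B,J$ are evaluated at $\varphi$ unless they carry the subscript $\tau$.

The matrix elements of $h_0$ are $A(\hat k_+,\hat k_+,\hat k_-,\hat k_-)$, $B(\hat k_+,\hat k_+,\hat k_-)$ and $J(\hat k_+,\hat k_-)$. The angles of $\hat k_\pm$ are $\varphi\mp ls/2|k|+l^2sc/4k^2$. For a symmetric tensor $F$ of rank $n$, one argument perpendicular to $\hat k$ gives $F'/n$, and two give $(F''+nF)/n(n-1)$. Hence $h_0$ contributes
$$G-\frac{ls}{6|k|}B'\begin{pmatrix}0&1\\-1&0\end{pmatrix}+\frac{l^2}{4k^2}(scG'-s^2Q),\qquad Q=\begin{pmatrix}\frac83A+\frac16A''&2B+\frac16B''\\2B+\frac16B''&2j_0\end{pmatrix}.\tag{7}$$
The term $h_1$ contributes to the $(2,1)$ entry
$$-i\,\frac{uJ(t,k_+)k_2+\Pi'(k_-,k_-)}{|k_+||k_-|^2}=-\frac{i\nu}{|k|}-\frac{\partial_1\mu}{k^2},\tag{8}$$
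where $\nu=usJ(t,\hat k)+\Pi'(\hat k,\hat k)$ and $\mu=\frac12c\nu+\frac12usJ_\tau-\Pi'(t,\hat k)$.

Thus $\sigma_1$ is off-diagonal, with $(\sigma_1)_{21}=-i(uN_u+wN_w)/|k|$. Writing also $\mu=u\mu_u+w\mu_w$, we have
$$\begin{aligned}N_u&=sJ(t,\hat k)+A'(t,t,\hat k,\hat k),&\mu_u&=\tfrac12cN_u+\tfrac12sJ_\tau-A'(t,t,t,\hat k),\\ N_w&=B'(t,\hat k,\hat k)-\tfrac16sB'',&\mu_w&=\tfrac12cB'(t,\hat k,\hat k)-B'(t,t,\hat k).\end{aligned}\tag{9}$$

With $g=G^{-1}$, the logarithmically divergent part of $\mathrm{Tr}\ln\sigma$ is
$$\int\frac{d^2x\,d^2k}{(2\pi)^2}\,\mathrm{tr}\Big[g\sigma_2-\tfrac12(g\sigma_1)^2-\tfrac18\big(g_{kk}G_xgG_x-g_kG_xg_kG_x\big)\Big],\tag{10}$$
where the subscripts denote derivatives in $k_1$ and $x_1$. The last term is the order-$l^2$ part of the bubble $-\frac12\mathrm{tr}[g(k_+)\,\delta G\,g(k_-)\,\delta G]$. The Poisson-bracket correction to $g$, which would multiply $\sigma_1$, vanishes because $G$ depends on $x_1$ and $k$ only through $\varphi$.

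We evaluate (10) term by term, integrating by parts in $x_1$ and in $\varphi$.

The $\sigma_1$ term is $-(uN_u+wN_w)^2/\Delta k^2$. The $\mu$ term of (8) gives $-2wB\,\partial_\varphi\mu/\Delta k^2$.

For the gradient term put $X=gG'$, and use $g_k=-sg'/|k|$ and $g_{kk}=(s^2g''+2scg')/k^2$. It becomes $w^2sc\,\mathrm{tr}X^3/6k^2$. The $l^2$ term of (7) gives $w^2\,\mathrm{tr}\,g'(scG''-s^2Q')/4k^2$. Since $gG''=X'+X^2$, these two add up to $w^2/k^2$ times
$$\big\langle-\tfrac1{24}\sin2\eta\;\mathrm{tr}X^3+\tfrac18\cos2\eta\;\mathrm{tr}X^2+\tfrac14\mathrm{tr}\,g(s^2Q')'\big\rangle .$$
The identity $\mathrm{tr}\,gG'''=\mathrm{tr}(X''+3XX'+X^3)$ turns the first two terms into $-\frac1{24}\langle\sin2\eta\;\mathrm{tr}\,g(G'''+4G')\rangle$. The whole average is therefore $\langle\!\langle E\rangle\!\rangle$, with
$$E=-\tfrac1{24}\sin2\eta\,\big[J(A'''+4A')-2B(B'''+4B')\big]+\tfrac14J(s^2Q_{11}')'-\tfrac12B(s^2Q_{12}')'.\tag{11}$$

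Finally, the momentum shell supplies the factor $\lambda=T\ell/2\pi$. The contribution of $h_2$ follows from
$$\psi_a\psi_b\to\lambda\langle\!\langle\hat k_a\hat k_bJ\rangle\!\rangle,\qquad\zeta\psi_a\to-\lambda\langle\!\langle\hat k_aB\rangle\!\rangle,\qquad\zeta^2\to\lambda\langle\!\langle A\rangle\!\rangle .$$
A term $-\psi_a\psi_b\,\partial_1V^{ab}$ gives $\lambda w\langle\!\langle J\,\partial_\varphi V(\hat k,\hat k)\rangle\!\rangle$, and the last term of $h_2$ gives a total derivative.

Let a dot denote $d/d\lambda$. Collecting the coefficients of $u^2$, $uw$ and $w^2$, we find
$$\begin{aligned}\dot A_\tau&=\big\langle\!\big\langle-N_u^2+J\big[s^2J_\tau-\tfrac12A_\tau-2cA(t,t,t,\hat k)\big]+2B(cB_\tau+sB'_\tau)+\tfrac12AA''_\tau\big\rangle\!\big\rangle,\\ \dot B_\tau&=\big\langle\!\big\langle-N_uN_w-B\,\partial_\varphi\mu_u+\tfrac34J\big[(\cos2\eta-1)B_\tau+\tfrac13\sin2\eta\,B'_\tau\big]+B(cJ_\tau+sJ'_\tau)+\tfrac12AB''_\tau\big\rangle\!\big\rangle,\\ \dot J_\tau&=\big\langle\!\big\langle-N_w^2-2B\,\partial_\varphi\mu_w+\tfrac12J\big[\cos2\eta\,J_\tau+\tfrac12\sin2\eta\,J'_\tau\big]+\tfrac12AJ''_\tau+E\big\rangle\!\big\rangle .\end{aligned}\tag{12}$$

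The chiral term is treated in the same way. By (5), its quadratic part is
$$\zeta\,\partial_\theta L^{ab}\psi_{ab}+u\big(\psi_2L^{2a}\psi_a+\tfrac12\zeta^2\partial_\theta^2L^{11}\big).$$
The first piece adds $L'(\varphi)$ to $\nu$. Corrections proportional to $w$ alone are total derivatives, so
$$\dot L_\tau=\big\langle\!\big\langle-N_uL'+sJ\,L(t_2,\hat k)+\tfrac12AL''_\tau\big\rangle\!\big\rangle .\tag{13}$$
Because $L$ is an energy per length, it produces no logarithm in the marginal moduli.

It remains to insert (3). With $P_\pm=\frac12j_2\pm a_2$ and $M_\pm=\frac12j_0\pm4a_4$,
$$\begin{aligned}N_u&=\sin2\varphi\,(P_-+M_-\cos2\tau)-\sin2\tau\,(P_++M_+\cos2\varphi),\\ N_w&=-\tfrac14b_1[3\sin\tau+\sin(2\varphi-\tau)]+\tfrac34b_3[\sin(4\varphi-\tau)-5\sin(2\varphi+\tau)].\end{aligned}$$
We also need $A(t,t,t,\hat k)=cA_\tau+\frac14sA'_\tau$ and
$$B'(t,\hat k,\hat k)=-\tfrac13b_1[2\sin\tau+\sin(2\varphi-\tau)]-3b_3\sin(2\varphi+\tau).$$
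Exchanging $\varphi$ and $\tau$ in the last formula gives $B'(t,t,\hat k)$.

Only terms even in $\varphi$ survive the average. Define $I_n=\langle\!\langle\cos n\varphi\rangle\!\rangle$ and
$$\mathcal A=\langle\!\langle A\rangle\!\rangle,\quad\mathcal B=\langle\!\langle B\cos\varphi\rangle\!\rangle,\quad\mathcal C=\langle\!\langle J\rangle\!\rangle,\quad\mathcal D=\langle\!\langle J\cos2\varphi\rangle\!\rangle,$$
$$S=\langle\!\langle\sin^22\varphi\rangle\!\rangle,\qquad U=\langle\!\langle(P_++M_+\cos2\varphi)^2\rangle\!\rangle .$$
Each of these is linear in $I_0,I_2,I_4$.

In $\dot B$ the sixth harmonics cancel in the combination
$$\langle\!\langle N_uN_w+\tfrac12B\,\partial_\varphi(cN_u)\rangle\!\rangle=(P_-+M_-\cos2\tau)\cos\tau\,V_1+\sin2\tau\sin\tau\,V_2,$$
where
$$\begin{aligned}2V_1&=b_1(I_2+I_4)+b_3(I_2+4I_4-3I_0),\\ 2V_2&=P_+[b_1(I_0-I_2)+b_3(7I_2+I_4)]+M_+[b_1(I_2-I_4)+b_3(3I_0+I_2+4I_4)].\end{aligned}$$
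In $\dot J$, the even part of the terms of $E$ that contain $J$ is
$$J\big\{-a_2\cos2\varphi+\cos2\tau\,[2A\cos2\varphi-a_2-2(a_0+a_4)\cos2\varphi]\big\}.$$
Here we substitute $AJ=\Delta+B^2$ and use $\langle\cos2\varphi\rangle=0$. The sixth and eighth harmonics then cancel among the terms quadratic in $B$.

Comparing harmonics of $\tau$ gives the complete flow of the moduli:
$$\begin{aligned}
\dot a_0&=-S(P_-^2+\tfrac12M_-^2)-\tfrac12U+\tfrac12(j_0-3a_0)\mathcal C-\tfrac14(j_2+3a_2)\mathcal D+2b_1\mathcal B,\\
\dot a_2&=-2SP_-M_-+\tfrac12(j_2-3a_2)\mathcal C-(\tfrac12j_0+a_0+a_4)\mathcal D-2a_2\mathcal A+4b_3\mathcal B,\\
\dot a_4&=\tfrac12U-\tfrac12SM_-^2-\tfrac32a_4\mathcal C-\tfrac14(j_2+a_2)\mathcal D-8a_4\mathcal A-2b_3\mathcal B,\\
\dot b_1&=-(P_-+\tfrac12M_-)V_1-\tfrac12V_2+(\tfrac12j_0+\tfrac54j_2-\tfrac32a_2)\mathcal B-\tfrac34b_1\mathcal C+(\tfrac12b_1+\tfrac34b_3)\mathcal D-\tfrac12b_1\mathcal A,\\
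\dot b_3&=-\tfrac12M_-V_1+\tfrac12V_2+(\tfrac12a_2-4a_4-\tfrac34j_2)\mathcal B-\tfrac34b_3\mathcal C+\tfrac14b_1\mathcal D-\tfrac92b_3\mathcal A,\\
\dot{j}_0&=P_-\mathcal D-\tfrac12(b_1^2+9b_3^2)I_0+3b_1b_3I_4,\\
\dot{j}_2&=-a_2\mathcal C+(\tfrac12j_0-2a_0-2a_4)\mathcal D-2j_2\mathcal A\\&\quad+b_1^2(I_0+I_2+\tfrac12I_4)+b_1b_3(2I_2+I_4-2I_0)+b_3^2(I_2+\tfrac{11}2I_4).
\end{aligned}\tag{14}$$
For the chiral coupling, (13) gives
$$\boxed{\ \frac{d\ln c^*}{d\ell}=-\frac{T}{2\pi}\,\Gamma,\qquad\Gamma=\Big\langle\frac{2a_0-4a_4-\frac12j_2\cos2\varphi-(\frac12j_0+2a_4)\cos4\varphi}{AJ-B^2}\Big\rangle .\ }\tag{15}$$
For isotropic moduli $\Gamma=2/J$, which is (1).

In general $\Gamma$ has no fixed sign. Put $q=2a_0-6a_4$. The numerator in (15) equals
$$[q-\tfrac12J(0)]\cos^4\varphi+[4(a_0+a_4)+3j_0]\cos^2\varphi\sin^2\varphi+[q-\tfrac12J(\tfrac\pi2)]\sin^4\varphi .$$
The middle coefficient is positive, since $2(a_0+a_4)=A(0)+A(\frac\pi2)$. So chirality is reduced whenever both Frank constants are at most $2q$.

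Outside that range it can grow. Keep only $\gamma_1$ and $\alpha=\alpha_1+\alpha_2$ in the notation of [2]. Then $I_0=1/(\kappa_0^2\gamma_1\sqrt{1+\alpha})$ and $I_4=z^2I_0$, where $z=(\sqrt{1+\alpha}-1)/(\sqrt{1+\alpha}+1)$. Hence
$$\Gamma=\frac{2+\alpha-\frac12\gamma_1z^2}{\kappa_0\gamma_1\sqrt{1+\alpha}} .\tag{16}$$
For every $\alpha\ne0$, a large enough Frank constant makes $\Gamma$ negative. At $\alpha=-8/9$ the threshold is $\gamma_1=80/9$.

We turn to long scales. Linearizing (14) about $a_0=\kappa$, $j_0=J$ gives $\dot\kappa=3J/8\kappa-3/2$ and $\dot J=0$, in agreement with [5]. The anisotropic couplings obey
$$\begin{aligned}\dot a_2&=\Big(\frac J{4\kappa^2}-\frac1{2\kappa}-\frac2J\Big)a_2+\frac{j_2}{4\kappa},&\dot{j}_2&=-\frac{Ja_2}{4\kappa^2}-\frac{2j_2}J,\\ \dot a_4&=\Big(\frac1{2\kappa}-\frac J{16\kappa^2}-\frac8J\Big)a_4,&\dot b_1&=-\frac12\Big(\frac1\kappa+\frac1J\Big)b_1,\qquad\dot b_3=-\frac{9b_3}{2J}.\end{aligned}\tag{17}$$
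The term $-2j_2/J$ is the flat-film result of Nelson and Pelcovits [8]. On the line $J=4\kappa$ there is one zero mode, along the line. The other exponents, in units of $T/2\pi\kappa$, are
$$-\tfrac32\ \ (\kappa),\qquad\frac{-1\pm i\sqrt3}4\ \ (a_2,j_2),\qquad-\tfrac74\ \ (a_4),\qquad-\tfrac58\ \ (b_1),\qquad-\tfrac98\ \ (b_3).\tag{18}$$

All have negative real part. A line of equilibria with this property attracts every nearby trajectory to one of its points [9], which we call $J_\infty=4\kappa_\infty$. The corrections to $\Gamma=2/J_\infty$ are at least quadratic in $(a_2,j_2)$, apart from modes that decay faster still. Therefore
$$c^*(\ell)\propto e^{-T\ell/\pi J_\infty}\big[1+O(e^{-T\ell/4\pi\kappa_\infty})\big].\tag{19}$$
The limiting stiffness differs from the bare one. To second order in the distance from the line,
$$J_\infty=j_0+\frac1\kappa\Big(\tfrac32a_2^2+\tfrac12a_2j_2+\tfrac18j_2^2-\tfrac1{10}b_1^2-\tfrac12b_3^2\Big).\tag{20}$$
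Indeed, by (17) the derivative of the correction term cancels $\dot{j}_0=-P_-a_2/2\kappa^2-(b_1^2+9b_3^2)/8\kappa^2$.

The exponents of $b_1$ and $b_3$ were not considered in [7]. For $(a_2,j_2)$ and $a_4$, that paper reports $(-9\pm\sqrt{41})/8$ and $-3/4$ in our units, which disagrees with (18).² We therefore rederive the disputed entries of (17) by other means.

In Monge gauge, let the height be $h$, and put $\partial=\partial_1+i\partial_2$ and $p=\partial h$. The area element is $1+\frac12|p|^2$. To cubic order the trace and traceless parts of $K$ are
$$H=(1-|p|^2)\nabla^2h-\tfrac12\mathrm{Re}(\bar p^2\partial^2h),\qquad Z=(1-|p|^2)\partial^2h-\tfrac12p^2\nabla^2h .$$
The anisotropic bending energy is $\frac12\mathrm{Re}(a_2HZe^{-2i\theta}+a_4Z^2e^{-4i\theta})$.

Shift $\theta$ by the longitudinal part of the spin connection $\Omega=\frac12(h_2\nabla h_1-h_1\nabla h_2)$. This makes $\theta$ a free field and replaces it by $\theta-\nabla^{-2}\nabla\cdot\Omega$ in the phases. It also leaves the interaction $\frac12J\mathcal K(-\nabla^2)^{-1}\mathcal K$, with $\mathcal K=\det h_{ab}$. For a slow wave $l$ and a fast wave $k$, the cross terms in $\mathcal K$ and $\nabla^{-2}\nabla\cdot\Omega$ carry the factors $(k\times l)^2$ and $-\frac12(k\times l)(1-2k\cdot l/k^2+\cdots)$. Contracting the fast fields gives:

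| Contribution | $\dot a_2/a_2$ | $\dot a_4/a_4$ |
|---|---|---|
| Fluctuations of the free $\theta$ | $-2/J$ | $-8/J$ |
| Factors of $\lvert p\rvert^2$ in the anisotropic energy | $-3/2\kappa$ | $-3/2\kappa$ |
| Anisotropic $\langle\bar p^2\rangle$ in $\frac12\kappa H^2$ | $1/2\kappa$ | $0$ |
| $\Omega$ in the phases | $1/2\kappa$ | $2/\kappa$ |
| $\mathcal K$ interaction, $\dot A=J\langle\sin^4\eta/A\rangle$ | $J/4\kappa^2$ | $-J/16\kappa^2$ |

The columns sum to the diagonal entries in (17).

The remaining disputed entry is the $a_2$ term in $\dot{j}_2$. Apart from an overall dilation, the fast undulations stretch lengths along $\vec e_1$ and $\vec e_2$ by $1\pm\varepsilon$, where $\varepsilon=\frac14\lambda\langle\cos2\varphi/A\rangle=-\lambda a_2/8\kappa^2$. Now $\omega_1$ is the geodesic curvature of the lines of $\vec e_1$, so it is divided by $1-\varepsilon$. Likewise $\omega_2$ is divided by $1+\varepsilon$. Thus $\delta j_2=2\varepsilon J$, as in (17).

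Equations (14) also reach far from the fixed line. We give three results that hold at any anisotropy compatible with stability.

First, *every fourfold-symmetric energy flows to the hexatic line.* Here $a_2=j_2=b_1=b_3=0$, and $j_0=J$ is constant. Put $r=a_4/a_0$, $\rho=\sqrt{1-r^2}$ and $y=J/a_0$. Then $I_0=1/Ja_0\rho$ and $I_4=-rI_0/(1+\rho)$, so
$$\rho\,\dot a_0=\frac{3y}8+\frac12-2\rho-\frac{8r^2}y,\qquad a_0\rho\,\frac{\dot r}r=2\rho-\frac{3y}8-\frac{8\rho^2}y-\frac y{8(1+\rho)} .\tag{21}$$
Since $3y/8+8\rho^2/y\ge2\sqrt3\,\rho$, we have $\dot r/r\le-(2\sqrt3-2)/a_0$. In particular $\rho$ increases. The first equation then keeps $a_0$ away from zero and lets it grow at most linearly. Hence $\int d\lambda/a_0$ diverges and $r\to0$, after which the first equation gives $a_0\to J/4$.

Second, *the same is true for threefold symmetry.* Here only $a_0$, $j_0$ and $b_3$ are nonzero, and $I_2=I_4=0$. Put $v=b_3^2/a_0j_0<1$, $y=j_0/a_0$ and $d\xi=a_0I_0\,d\lambda$. Then
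$$\frac{d\ln v}{d\xi}=-9+\tfrac92v-\tfrac38y(y-4)\le-3,\qquad\frac{d\ln j_0}{d\xi}=-\tfrac92v,\qquad\frac{d\ln y}{d\xi}=-\tfrac92v-\tfrac38y(y-4).\tag{22}$$
So $v$ decays exponentially, $j_0$ has a positive limit, and $y\to4$. Also $\lambda\to\infty$ with $\xi$, since $a_0I_0$ has a finite limit.

Third, *the nematic model $B=0$ of [7] has no fixed points off the hexatic line.* At a fixed point, $\dot{j}_0=0$ requires $\mathcal D=0$ or $P_-=0$. If $P_-=0$, then $\frac12\dot{j}_2-\dot a_2=\frac34j_0\mathcal D$, so $\mathcal D=0$ in either case. Pairing $\varphi$ with $\frac\pi2-\varphi$ gives
$$\mathcal D=-a_2\big\langle\cos^22\varphi\big/A(\varphi)A(\tfrac\pi2-\varphi)\big\rangle,$$
so $a_2=0$. Then $\dot{j}_2=-2j_2\mathcal A$ forces $j_2=0$, and the fourfold result applies.

The flow affects the shapes of tubules. A cylinder with uniform tilt has energy density $\frac12A_\tau u^2-\frac14c^*u\sin2\tau$. Its minimum lies at
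$$\tan^4\tau_*=\frac{A(0)}{A(\pi/2)},\qquad R=\frac{\mathcal R}{|c^*|},\qquad\mathcal R=\frac{4A(\tau_*)}{\sin2\tau_*},$$
as in the mean-field theories of [10,11]. Following [2], we estimate the effect of fluctuations by evaluating the couplings at $\ell=\ln\Lambda R$, where $\Lambda$ is the cutoff. This is a leading-logarithm estimate, and it neglects tilt stripes and edge terms. For the dependence on the bare chirality $c_0^*$ it gives
$$-\frac{d\ln R}{d\ln c_0^*}=1+\frac T{2\pi}\Big(\Gamma+\frac{\dot{\mathcal R}}{\mathcal R}\Big),\tag{23}$$
with the right side supplied by (14) and (15). On the fixed line this is the exponent $1+T/4\pi\kappa$ of [2]. Anisotropy of order one changes the correction at its leading order in $T$.

The tilt angle, which in mean-field theory does not depend on chirality, now drifts with the radius. Near the fixed line,
$$\tau_*-\frac\pi4\simeq\frac{a_2}{4\kappa}\propto R^{-T/8\pi\kappa}\cos\Big(\frac{\sqrt3\,T}{8\pi\kappa}\ln\Lambda R+\text{const}\Big).$$
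For stiff membranes the period far exceeds any accessible range of $\ln R$, so only a slow drift could be observed.

In summary, the one-loop renormalization of a tilted chiral bilayer reduces to eight equations and three angular integrals. The softening law of Nelson and Powers is their long-distance limit near the hexatic line, while at shorter scales even the sign of the effect depends on the moduli. We have shown local attraction to the line in the full model, and global attraction in two symmetric families. We have not shown that the line attracts every stable choice of the seven moduli.

---

¹ The measure factors of this gauge are ultralocal on the background and give no one-loop logarithm in these couplings; see [3,12]. There is also no ambiguity from local covariant field redefinitions. A shift of $\psi$ would need a local quantity with the dimension of a length, and a constant shift of $\theta$ violates the bilayer symmetry.

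² We have not located the source of the difference, but a symmetry test tells against the matrix printed as Eq. (12) of the arXiv version of [7]. The perturbation $\kappa_1=-\kappa_2$, $\bar k=0$ of that paper is proportional to $K_{12}^2$ in the tilt frame. It is invariant under rotating $\vec m$ by $\pi/2$, so it cannot generate the twofold coupling $\kappa_1+\kappa_2$. The printed matrix does generate it. The conclusion of [7] that the nematic couplings are irrelevant is unchanged.
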